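\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Quaternionic coinvariants]
{Quaternionic coinvariants and symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rem}{{\bf Comment.\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle
{\small
\tableofcontents
}

Cartaya and Griffeth \cite{CG} proposed the following quaternionic
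version of Haiman's conjecture on diagonal coinvariants \cite{Hai}.
Let $W$ be a finite irreducible reflection group in $V={\mathbb H}^n$,
let $N$ be the number of its reflections, and let $g=2N/n$.
Regard $V$ as a complex space of dimension $2n$. The conjecture says
that the {\em zero fiber ring}
$$
\C[V]\big/\bigl(\C[V]\,\C[V]^W_+\bigr),
$$
where $\C[V]^W_+$ is spanned by the homogeneous invariants of positive
degree, has a quotient ring of dimension $(1+g)^n$. They also suggested
a stronger statement: this quotient should come from an irreducible
module of the symplectic reflection algebra which exists at the generic
points of a hyperplane in the space of parameters.

We prove both statements for all $W$ (Theorem \ref{MAIN}).
The proof does not use the classification of reflection groups.

\medskip
For real groups, $g$ is the Coxeter number $h$, and the conjecture is
Gordon's theorem \cite{Go}; see also \cite{BEG1}. For complex groups,
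a quotient of dimension $(1+h)^n$ was found in \cite{GG}, and one of
dimension $(1+g)^n$ by Griffeth \cite{Gr1}. The paper \cite{CG}
treats rank one and the imprimitive groups of rank at least three,
using tensor powers of the modules from \cite{CBH}. In Cohen's list
\cite{Co}, this leaves infinite families in rank two and the
exceptional groups, whose ranks are from two to five. The general
statement is still described as conjectural in \cite{Gr2}.

The difficulty is to calculate the dimension. In \cite{Go,GG,Gr1}
this is done with standard modules and the KZ-connection. Both
require a $W$-stable Lagrangian subspace of $V$, and the remaining
groups have none.

\medskip
We use a specialization to the Weyl algebra, as does Cherednik's proof
of Gordon's theorem \cite{Ch}.
The parameter of Gordon's module is $-(1+h)/h$. If $p=1+h$ is prime,
then it vanishes modulo $p$, and the algebra turns into the Weyl
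algebra extended by $W$. The number $p^n$ is explained as the
dimension of an irreducible module of the Weyl algebra. For arbitrary
$h$, Cherednik reaches a Weyl algebra through the double affine Hecke
algebra at a root of unity of order $1+h$.

No such Hecke algebra is available for a general quaternionic group.
Instead, we replace the number $1+g$ by the polynomial $\kappa+g$,
which is prime in $\C[\kappa]$ for every $g$. Our module exists at
$\kappa=1$. Its dimension is the value there of a monic polynomial of
degree $n$, defined by means of traces. At $\kappa=-g$ the algebra is
the Weyl algebra extended by $W$, and this forces the polynomial to be
divisible by $(\kappa+g)^n$. So the dimension is $(1+g)^n$.

The module itself is the image of the one-dimensional module under
the longest element of the Namikawa--Weyl group. The use of this group
is taken from \cite{Gr1}; its action in the generality needed here is
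due to Losev \cite{Lo2}. Comparing the traces of projective modules
across a Morita equivalence is a device from \cite{BEG2}.

\medskip
Section 1 collects the definitions and the known results that we use.
In Section 2 we describe the traces by specializing to the Weyl
algebra. Section 3 gives a formula for the dimension of the image of
any finite dimensional module, at a spherical parameter, under any
element of the Namikawa--Weyl group. The conjecture is deduced from it
in Section 4.

\vskip 0.2cm
\section{Symplectic reflection algebras}

Let $W$ be a finite group of quaternionic linear transformations of
$V={\mathbb H}^n$ such that $V^W=0$. An invariant positive definite
quaternionic Hermitian form supplies the complex space $V$ with an
invariant Hermitian form and an invariant symplectic form $\om$.
Dimensions and traces are over $\C$ unless stated otherwise.
We identify $\C[V]$ with the symmetric algebra $SV$ using $\om$,
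and set $A=(SV)^W$.

For $w\in W$, the decomposition $V=V^w\oplus(1-w)V$ into quaternionic
subspaces is orthogonal for both forms. Let
$$
f(w)=\dim_{\mathbb H}V^w.
$$
We call $w$ {\em elliptic} if $f(w)=0$, and a {\em reflection} if
$f(w)=n-1$. Let $S$ be the set of reflections and $N=|S|$. For
$s\in S$, let $\pi_s$ be the orthogonal projection onto $(1-s)V$, and
let $\om_s(u,v)=\om(\pi_su,v)$.

We will need the following fact:
\begin{equation}\label{drop}
f(sw)=f(w)-1\quad\hbox{if } s\in S \hbox{ and } V^w\not\subset V^s.
\end{equation}
Indeed, the quaternionic line $(1-s)V$ is then not contained in
$(1-w)V$, so their intersection is zero. If $sw(v)=v$, then
$(w-1)v=(s^{-1}-1)v$ belongs to this intersection. Hence
$V^{sw}=V^w\cap V^s$.

\vskip 0.2cm
{\bf The algebra.}
Let $\cc$ be the space of conjugation-invariant functions
$c:S\to\C$. The {\em symplectic reflection algebra} $H_c=H_c(W,V)$
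is the quotient of $TV\rtimes W$ by the relations
\begin{equation}\label{rel}
[u,v]=\om(u,v)+\sum_{s\in S}c_s\,\om_s(u,v)\,s,\qquad u,v\in V.
\end{equation}
Thus $H_0$ is the Weyl algebra extended by $W$. For a symplectic basis
$\{x_i,y_i\}$ of $V$, we have
\begin{equation}\label{sumrel}
\sum_{i=1}^n[x_i,y_i]=n+\sum_{s\in S}c_s\,s.
\end{equation}

Relations (\ref{rel}) also define an algebra $\cH$ over the polynomial
ring $R=\C[\cc]$. We write $\mm_c\subset R$ for the ideal of the point
$c$, so that $H_c=\cH/\mm_c\cH$. The algebras are filtered by placing
$V$ in degree one, and $W$ and $R$ in degree zero. By the PBW-theorem
\cite[Theorem 1.3]{EG},
$$
\gr H_c=SV\rtimes W,\qquad \gr\cH=R\otimes(SV\rtimes W).
$$

For every irreducible $W$-module $\mu$, fix a primitive idempotent
$\ep_\mu\in\C W$ with $\C W\ep_\mu\simeq\mu$. By Quillen's theorem on
filtered rings \cite[\S6, Theorem 7]{Q}, the classes of the projective
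modules $H_c\ep_\mu$ form a basis of $K_0(H_c)$.

\vskip 0.2cm
{\bf Spherical parameters.}
Let $e=|W|^{-1}\sum_{w}w$, $\,U_c=eH_ce$, and $\cU=e\cH e$.
Then $\gr U_c=A$. So $U_c$ is a Noetherian domain, and $H_ce$, $eH_c$
are finitely generated over it. The parameter $c$ is {\em spherical}
if $H_ceH_c=H_c$. In this case $M\mapsto eM$ is a Morita equivalence
with the inverse $H_ce\otimes_{U_c}(\cdot)$, and both functors
preserve finite dimensionality.

A {\em parabolic} subgroup $W'\subset W$ is the stabilizer of a vector.
It acts in $V'=(V^{W'})^\perp$, and the restriction of $c$ to
$S\cap W'$ defines the algebra $H_c(W',V')$. We use the following two
results.

\smallskip
(a) {\em The parameter $c$ is spherical if and only if $U_c$ has
finite global dimension.} This is \cite[Theorem 5.5]{Et}, where the
proof is credited to Bezrukavnikov.

\smallskip
(b) {\em Let $J\subset H_c$ be a primitive ideal. Then the support of
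the $A$-module $\gr(H_c/J)$ is the image of $V^{W'}$ in $V/W$ for a
parabolic subgroup $W'$ such that $H_c(W',V')$ has a nonzero finite
dimensional module.} See \cite{Gi} and
\cite[Theorem 1.3.1, (4)]{Lo1}.

\vskip 0.2cm
{\bf The Namikawa--Weyl group.}
Let $\Ga$ run over the pointwise stabilizers of the subspaces $V^s$,
$s\in S$. They are finite subgroups of $SL_2(\C)$, and $S$ is the
disjoint union of the sets $\Ga\setminus1$.

By the McKay correspondence, the nontrivial irreducible characters
$\al_i$ of $\Ga$ are the simple roots of a root system of type
$A,D$ or $E$. Its highest root $\theta=\sum_i\al_i(1)\al_i$ is the
regular character minus the trivial one. The normalizer of $\Ga$ in
$W$ acts by diagram automorphisms. Define a linear function on the
root lattice by
\begin{equation}\label{lam}
\lambda_c(\beta)=\frac1{|\Ga|}\Bigl(\beta(1)+
\sum_{s\in\Ga\setminus1}c_s\,\beta(s)\Bigr).
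\end{equation}
Taking one $\Ga$ from each conjugacy class, we get an affine
isomorphism of $\cc$ with the product of the spaces of
normalizer-invariant linear functions.

The {\em Namikawa--Weyl group} $\cN$ is the product, over the same
$\Ga$, of the groups of the Weyl group elements commuting with the
normalizer. It acts in $\cc$ by affine transformations via (\ref{lam}).
The next result follows from Losev's classification of the filtered
quantizations of $A$ by the $\cN$-orbits, together with his
identification of $U_c$ as the quantization with the parameter
$\lambda_c$ \cite[Section 3]{Lo2}.

\smallskip
(c) {\em For $\si\in\cN$ and $c\in\cc$, there is an isomorphism of
filtered algebras $U_c\simeq U_{\si(c)}$ inducing the identity
of $A$.}

\smallskip
We need these isomorphisms to depend polynomially on $c$. Let
$\cH^\si$ be the $R$-algebra defined by (\ref{rel}) with $\si(c)$ in
place of $c$.

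\begin{lemma}\label{FAMILY}
The isomorphisms from {\rm (c)} are the specializations of an
isomorphism of $R$-algebras $\cU\simeq e\cH^\si e$.
\end{lemma}

{\em Proof.}
The algebra $A$ has no nonzero derivations of negative degree.
Indeed, $W$ acts freely outside a subset of codimension at least two,
so every derivation of $A$ lifts to an invariant polynomial vector
field on $V$. Those of negative degree are constant, and $V^W=0$.

Identify both algebras with $R\otimes A$ as filtered $R$-modules, using
symmetrization. Their structure constants are polynomial in $c$. For
each $c$, write the isomorphism from (c) as $\sum_{i\ge0}\phi_i$, where
$\phi_0=\hbox{id}$ and $\phi_i:A\to A$ lowers the degree by $i$.
Multiplicativity expresses every matrix entry of the map
$$
d\phi_i:\ F\otimes G\mapsto\phi_i(FG)-\phi_i(F)G-F\phi_i(G)
$$
as a polynomial in the structure constants and the entries of the
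$\phi_j$ with $j<i$.

The operator $d$ does not depend on $c$. It is injective on the maps of
degree $-i<0$, since its kernel consists of derivations. The graded
components of $A$ are finite dimensional, so $d$ is dual to a linear
map between the spans of the matrix entries. The latter map is
therefore surjective. Thus every entry of $\phi_i$ is a finite linear
combination of entries of $d\phi_i$ with constant coefficients. By
induction on $i$, it is polynomial in $c$. The resulting homomorphism
over $R$ is unitriangular, hence invertible.
\qed

\smallskip
Let $\si_0\in\cN$ be the product of the longest elements. It takes
every $\theta$ to $-\theta$. Since
$|\Ga|\,\lambda_c(\theta)=\sum_{s\in\Ga\setminus1}(1-c_s)$, we get
\begin{equation}\label{sisum}
\sum_{s\in S}\si_0(c)_s=2N-\sum_{s\in S}c_s.
\end{equation}
If $c$ is a constant function, then
$\lambda_c(\al_i)=(1-c)\,\al_i(1)/|\Ga|$. The numbers $\al_i(1)$ are
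the coefficients of $\theta$, so the diagram automorphism $-\si_0$
preserves them. Therefore
\begin{equation}\label{siconst}
\si_0(c)=2-c\quad\hbox{for constant } c.
\end{equation}

\vskip 0.2cm
\section{Specialization to the Weyl algebra}

A {\em trace} on an algebra over a commutative ring $B$ is a
$B$-linear map to $B$ vanishing on commutators. We write $\equiv$ for
equality in $\cH/[\cH,\cH]$. Let $w_1,\ldots,w_\ell$ represent the
elliptic conjugacy classes of $W$.

If $w$ is not elliptic, choose $u,v\in V^w$ with $\om(u,v)=1$. Then
$[u,vw]=[u,v]\,w$, which gives
\begin{equation}\label{recur}
w\equiv-\sum_{s\in S}c_s\,\om_s(u,v)\,sw.
\end{equation}
If $\om_s(u,v)\ne0$, then $s(u)\ne u$. So $f(sw)=f(w)-1$ in all
nonzero terms, by (\ref{drop}).

These relations were used by Konstein and Tyutin \cite{KT} to show that
every $H_c$ has $\ell$ independent traces. The next lemma is their
result in the form we need. Its proof uses the theorem from
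\cite{AFLS} on the Weyl algebra: the dimension of the Hochschild
homology $HH_j(H_0)$ is the number of conjugacy classes of $w\in W$
with $2f(w)=j$. In particular,
\begin{equation}\label{afls}
\dim HH_0(H_0)=\ell,\qquad HH_1(H_0)=0.
\end{equation}

\begin{lemma}\label{TRACES}
i) For every $w\in W$, there are homogeneous polynomials
$p_{w,i}\in R$ of degree $f(w)$, possibly zero, such that
$w\equiv\sum_ip_{w,i}\,w_i$.

ii) The $R$-module $\cH/[\cH,\cH]$ is free with the basis
$w_1,\ldots,w_\ell$.
\end{lemma}

{\em Proof.}
Claim i) results from (\ref{recur}) by induction on $f(w)$.

Let us check that $v_1\cdots v_d\,w$, for $v_j\in V$, belongs to the
$R$-span of $W$ modulo commutators. We use induction on $d$ and, for
fixed $d>0$, on $f(w)$. Modulo terms of lower degree the $v_j$ commute,
so we consider $Fw$ for $F\in S^dV$. If $F=(v-w(v))F_1$, then $Fw$
equals $[v,F_1w]$ modulo terms of lower degree. Since
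$V=V^w\oplus(1-w)V$, this reduces us to $F\in S^d(V^w)$, and then to
$F=v^d$ with $0\ne v\in V^w$. Choose $u\in V^w$ with $\om(u,v)=1$. Then
$$
[u,v^{d+1}w]=(d+1)\,v^dw+
\sum_{s\in S}c_s\,\om_s(u,v)\sum_{j=0}^dv^j\,s(v)^{d-j}\,sw.
$$
The nonzero terms of the sum have $f(sw)<f(w)$, which completes the
induction. Together with i), this shows that the $w_i$ generate
$C=\cH/[\cH,\cH]$.

Their independence is checked at $c=0$. The Hochschild complex of
$\cH$ over $R$ consists of free $R$-modules, and its zeroth homology
is $C$. Its reduction modulo $\mm_0$ is the Hochschild complex of
$H_0$. Hence $C/\mm_0C=HH_0(H_0)$, and
$\operatorname{Tor}^R_1(C,R/\mm_0)$ is a quotient of $HH_1(H_0)$.
By (\ref{afls}), the finitely generated module $C$ is free of rank
$\ell$ near $0$. The kernel of the surjection $R^\ell\to C$ then has
rank zero, so it vanishes.
\qed

\smallskip
We will use claim i) mainly for $w=1$. It says that the value at $1$
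of any trace $\cH\to R$ belongs to $\mm_0^n$. This is our substitute
for the divisibility by $p^n$ of the dimensions of the modules over the
Weyl algebra in characteristic $p$.

\vskip 0.2cm
{\bf Dimension polynomials.}
Let $a\in\cc$, and let $M$ be a finite dimensional $H_a$-module. By
the lemma, there is a unique trace
$$
T_M:\cH\to R\quad\hbox{such that}\quad
T_M(w_i)=\tr_M(w_i),\ \ 1\le i\le\ell.
$$
Its specialization at $a$ is the character of $M$, since the two agree
on the $w_i$. The polynomial $T_M(w)$ is homogeneous of degree $f(w)$.
In particular, the {\em dimension polynomial}
$$
P_M=T_M(1)
$$
is homogeneous of degree $n$, and $P_M(a)=\dim M$.

\vskip 0.2cm
\section{Dimension formula}

Let $\si\in\cN$, and let $a\in\cc$ be spherical. Then $\si(a)$ is
spherical by (a) and (c). Identifying $U_a$ with $U_{\si(a)}$, we
obtain an equivalence
$$
M\ \mapsto\ M^\si=H_{\si(a)}e\otimes_{U_a}eM
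$$
between the $H_a$-modules and the $H_{\si(a)}$-modules. It preserves
finite dimensionality, and $eM^\si=eM$.

\begin{theorem}\label{DIM}
Let $a$ be spherical, $\si\in\cN$, and $z=\si^{-1}(0)$. For every
finite dimensional $H_a$-module $M$,
$$
\dim M^\si=P_M(a-z).
$$
\end{theorem}

{\em Proof.}
We first recall how traces behave under a Morita equivalence. Let $D$
be an algebra over a commutative ring $B$, with an idempotent $e$ such
that $1=\sum_k\xi_k\,e\,\eta_k$ for some $\xi_k,\eta_k\in D$. Every
trace $t$ on $eDe$ extends uniquely to a trace on $D$, namely
$$
h\ \mapsto\ \sum_kt(e\,\eta_k\,h\,\xi_k\,e).
$$
It also defines a homomorphism $K_0(eDe)\to B$, the Hattori--Stallings
rank. This sends the projective module given by an idempotent matrix to
the sum of the values of $t$ at the diagonal entries. For an idempotent
$\ep\in D$, the module $eD\ep$ is given by the matrix
$(e\,\eta_k\,\ep\,\xi_l\,e)$. Hence the value of the extended trace at
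$\ep$ is the Hattori--Stallings rank of $eD\ep$.

\smallskip
{\em An integer matrix.}
The classes $[eH_a\ep_\mu]$ form a basis of $K_0(U_a)$. So there are
integers $m_{\tau\mu}$ such that
\begin{equation}\label{mat}
[eH_{\si(a)}\ep_\tau]=\sum_\mu m_{\tau\mu}\,[eH_a\ep_\mu]
\end{equation}
for all irreducible $W$-modules $\tau$. For any $c$, the rank of
$eH_c\ep_\mu$ over the domain $U_c$ equals the rank of its graded
module $(SV\otimes\mu)^W$ over $A$, which is $\dim\mu$. Taking the
ranks in (\ref{mat}), we get
\begin{equation}\label{rank}
\sum_\mu m_{\tau\mu}\dim\mu=\dim\tau.
\end{equation}

The $\ep_\tau$ form a basis of $\C W/[\C W,\C W]$. Define a linear map
$\Theta:\C W\to R$ vanishing on commutators by
\begin{equation}\label{theta}
\Theta(\ep_\tau)=\sum_\mu m_{\tau\mu}\,T_M(\ep_\mu).
\end{equation}
All its values have degree at most $n$.

\smallskip
{\em The leading term.}
The coefficient of the identity element in $\ep_\mu$ is $\dim\mu/|W|$,
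and $f(w)<n$ for $w\ne1$. So the component of degree $n$ in
$T_M(\ep_\mu)$ is $P_M\dim\mu/|W|$. We have
$\Theta(1)=\sum_\tau\dim\tau\cdot\Theta(\ep_\tau)$. By (\ref{rank}),
its component of degree $n$ is
\begin{equation}\label{lead}
\frac1{|W|}\sum_\tau(\dim\tau)^2\,P_M=P_M.
\end{equation}

\smallskip
{\em Transporting the trace.}
Let $B=R/\mm_a^j$ for $j\ge1$. The subscript $B$ will denote the
reduction modulo $\mm_a^j$. The ideal $\mm_aB$ is nilpotent, and
$a,\si(a)$ are spherical. Hence $e$ generates the unit ideal in both
$\cH_B$ and $\cH^\si_B$. By Lemma \ref{FAMILY}, these algebras have the
same spherical subalgebra $\cU_B$. Restrict $T_M$ to $\cU_B$, and then
extend it to a trace
$$
T':\cH^\si_B\to B.
$$

Reduction modulo a nilpotent ideal does not change $K_0$, so
$K_0(\cU_B)=K_0(U_a)$. Therefore (\ref{mat}) lifts to
$$
[e\cH^\si_B\ep_\tau]=\sum_\mu m_{\tau\mu}\,[e\cH_B\ep_\mu],
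$$
with the same integers for all $j$. Taking the Hattori--Stallings ranks
and comparing with (\ref{theta}), we obtain
\begin{equation}\label{agree}
T'(w)=\Theta(w)\ \hbox{ mod }\ \mm_a^j\quad\hbox{for all } w\in W.
\end{equation}
For $j=1$, the restriction of $T'$ to $U_a$ is the character of
$eM=eM^\si$. By the uniqueness of the extension, $T'$ is then the
character of $M^\si$. Thus $\dim M^\si$ is the value of the polynomial
$\Theta(1)$ at $a$.

\smallskip
{\em The Weyl algebra.}
Lemma \ref{TRACES}, i) for the algebra $\cH^\si$ states that
$1-\sum_ip_{1,i}(\si(c))\,w_i$ is a sum of commutators. Apply $T'$ and
use (\ref{agree}). We get
$$
\Theta(1)=\sum_{i=1}^\ell p_{1,i}(\si(c))\,\Theta(w_i)
$$
modulo $\mm_a^j$ for every $j$. Hence this is an identity in $R$, and
it can be used at the point $z$, where $\cH^\si$ specializes to $H_0$.
The $p_{1,i}$ are homogeneous of degree $n$ and $\si(z)=0$. So
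$\Theta(1)\in\mm_z^n$.

A polynomial of degree at most $n$ that belongs to $\mm_z^n$ is
homogeneous of degree $n$ in $c-z$. By (\ref{lead}), we conclude that
$\Theta(1)=P_M(c-z)$. It remains to put $c=a$.
\qed

\smallskip
\rem
Let $W=\{\pm1\}$ and $n=1$. For an odd $r>0$, the algebra $H_{-r}$ has
an irreducible module $M$ of dimension $r$, and $P_M(c)=-c$. For
$\si=\si_0$ we have $z=2$. The theorem gives a module of dimension
$r+2$ over $H_{r+2}$, in agreement with the usual shift functor.
\qed

\vskip 0.2cm
\section{The zero fiber}

From now on, $W$ is generated by $S$ and acts irreducibly in the
quaternionic space $V$. Recall that $g=2N/n$. We consider the constant
parameters
$$
a=-\frac2g=-\frac nN,\qquad b=\si_0(a)=\frac{2(1+g)}g.
$$

\begin{theorem}\label{MAIN}
i) The algebra $H_b$ has a unique irreducible finite dimensional module
$L$ up to isomorphism. It satisfies
$$
\dim L=(1+g)^n,\qquad \dim L^W=1,\qquad L=H_be\otimes_{U_b}L^W.
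$$

ii) The hyperplane $\sum_sc_s=n(1+g)$ contains a Zariski open
neighborhood of $b$ such that, for every $c$ in it, $H_c$ has an
irreducible module isomorphic to $L$ as a $W$-module. The trace of
every reflection in $L$ is $-(1+g)^{n-1}$.

iii) The zero fiber ring $\C[V]/(\C[V]\,\C[V]^W_+)$ has a graded
$W$-equivariant quotient ring isomorphic to $L$ as a $W$-module. Its
dimension is $(1+g)^n$.
\end{theorem}

{\em Proof.}
Let $K\subset S$ be a conjugacy class. The operator
$\sum_{s\in K}\pi_s$ is self-adjoint and quaternionic linear, and it
commutes with $W$. Its eigenspaces are $W$-stable quaternionic
subspaces, so it is a scalar. Taking the trace, we find that this
scalar is $|K|/n$. Therefore
\begin{equation}\label{scalar}
\sum_{s\in S}\pi_s=\frac Nn,\qquad
\sum_{s\in S}c_s\,\om_s=-\kappa(c)\,\om\quad\hbox{for}\quad
\kappa(c)=-\frac1n\sum_{s\in S}c_s.
\end{equation}

It follows that $V\mapsto0$, $W\mapsto1$ defines a one-dimensional
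$H_c$-module $\mathbf 1$ for every $c$ in the hyperplane
$E=\{\kappa(c)=1\}$. Note that $a\in E$. The trace $T_{\mathbf 1}$
equals $1$ at all elliptic elements. Relations (\ref{recur}) and
(\ref{scalar}) give, by induction on $f(w)$,
\begin{equation}\label{ptriv}
T_{\mathbf 1}(w)=\kappa(c)^{f(w)},\qquad P_{\mathbf 1}=\kappa(c)^n.
\end{equation}
To apply Theorem \ref{DIM}, we need the following lemma.

\begin{lemma}\label{SPHER}
i) Let $W'\ne1$ be a parabolic subgroup, and let $M\ne0$ be a finite
dimensional $H_a(W',V')$-module. Then $W'=W$, and $M$ is a direct sum
of copies of $\mathbf 1$.

ii) The parameter $a$ is spherical.
\end{lemma}

{\em Proof.}
Let $n'=\dim_{\mathbb H}V'>0$ and $S'=S\cap W'$, and let $\pi'$ be the
orthogonal projection onto $V'$. The numbers $\tr(\pi_s\pi')$ are
nonnegative, and they equal $2$ for $s\in S'$. By (\ref{scalar}),
\begin{equation}\label{count}
|S'|\ \le\ \frac12\sum_{s\in S}\tr(\pi_s\pi')=\frac{n'N}n.
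\end{equation}
Now take the trace in $M$ of relation (\ref{sumrel}) for $W'$:
$$
n'\dim M=\frac nN\sum_{s\in S'}\operatorname{Re}\tr_M(s)
\ \le\ \frac nN\,|S'|\dim M\ \le\ n'\dim M.
$$
So all these inequalities are equalities.

The equality in (\ref{count}) means that $\pi_s\pi'=0$ for
$s\notin S'$, that is, such $s$ fix $V'$ pointwise. Then all
reflections preserve $V'$. Hence $V'=V$, and $W'$ is the stabilizer of
zero, which is $W$. The other equality means that all reflections act
trivially in $M$. So does $W$, and then $V$ acts by zero because
$V^W=0$. This proves i).

Suppose that $H_aeH_a$ is contained in a maximal two-sided ideal $J$.
This ideal is primitive; let $W'$ be the parabolic subgroup from (b).
The algebra $SV\rtimes W$ becomes simple over the field of fractions
of $A$, and $\gr J\ne0$. So the support of $\gr(H_a/J)$ is a proper
subset of $V/W$, and $W'\ne1$. By i), $W'=W$. Thus the support is
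$\{0\}$, and $H_a/J$ is finite dimensional. Using i) again, we see that
$e$ acts in $H_a/J$ as the identity. This contradicts $e\in J$.
\qed

\medskip
We return to the theorem. By the lemma, $\mathbf 1$ is the only
irreducible finite dimensional $H_a$-module, and $M\mapsto M^{\si_0}$
is an equivalence. Hence
$$
L=\mathbf 1^{\si_0}=H_be\otimes_{U_b}e\mathbf 1
$$
is the only irreducible finite dimensional $H_b$-module, and
$L^W=e\mathbf 1$ is one-dimensional. By (\ref{siconst}),
$z=\si_0^{-1}(0)$ is the constant function $2$. So $\kappa(z)=-g$.
Theorem \ref{DIM} and (\ref{ptriv}) give
$$
\dim L=\kappa(a-z)^n=(1+g)^n.
$$
This proves i).

\smallskip
For ii), let $R_E=\C[E]$. The modules $\mathbf 1$ form a family over
$E$, which gives a homomorphism $\cU\to R_E$. Using Lemma \ref{FAMILY},
set
$$
\cL=\cH^{\si_0}e\otimes_{\cU}R_E.
$$
It is a finitely generated $R_E$-module. Its fiber at $c\in E$ is an
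$H_{\si_0(c)}$-module, and its fiber at $a$ is $L$.

For $B=R/\mm_a^j$, the $\cU_B$-module $\cH^{\si_0}_Be$ is projective,
since $e$ generates the unit ideal. So $\cL/\mm_a^j\cL$ is free over
$R_E/\mm_a^jR_E$ for every $j$. By the local criterion of flatness,
$\cL$ is free in a neighborhood of $a$. The $W$-structure of its fibers
is constant there. A fiber is irreducible exactly when the algebra maps
onto its ring of linear endomorphisms. This is an open condition, and
it holds at $a$. By (\ref{sisum}), $\si_0(E)$ is the hyperplane
$\sum_sc_s=2N+n=n(1+g)$.

Taking the trace of (\ref{sumrel}) in these fibers, we see that the
affine function $n\dim L+\sum_sc_s\tr_L(s)$ vanishes on this
hyperplane. It is therefore proportional to $n(1+g)-\sum_sc_s$, which
gives $\tr_L(s)=-(1+g)^{n-1}$.

\smallskip
Claim iii) follows from i) by the argument of \cite{Go}, in the form
given in \cite{CG}. Let $L_d\subset L$ be the result of applying to
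$L^W$ all elements of $H_b$ of degree at most $d$. This filtration is
exhaustive because $L$ is irreducible. The $SV$-module $\gr L$ is
generated by the line $L_0=L^W$. Hence $\gr L=SV/I$ for a graded
$W$-stable ideal $I$. It is isomorphic to $L$ as a $W$-module, so it
has no invariants of positive degree. Thus $I$ contains $\C[V]^W_+$.
\qed

\vskip 0.2cm
{\bf Other quotients.}
Replacing $\si_0$ by any $\si\in\cN$, we obtain in the same way a
quotient of the zero fiber ring from the irreducible module
$\mathbf 1^\si$. For $z=\si^{-1}(0)$, we have
$|\Ga|\,\lambda_z(\theta)=(\si\theta)(1)$. So the dimension of this
quotient is
$$
(1+g_\si)^n,\qquad
g_\si=\frac1n\sum_\Ga\bigl(\theta(1)-(\si\theta)(1)\bigr),
$$
where the sum is over all the subgroups $\Ga$. The largest value of
$g_\si$ is $g$.

For a complex reflection group, every $\Ga$ is cyclic and is
centralized by its normalizer. We may then choose $\si$ making every
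$-\si\theta$ a simple root. In this case $g_\si=\frac1n\sum_\Ga|\Ga|$
is the Coxeter number. Thus the dimensions found in \cite{GG} and in
\cite{Gr1} are two values of one formula.

\vskip 0.2cm
{\bf Exceptional groups.}
Cohen's groups of types $Q,R,U$ have ranks $3,3,5$ and contain
$63,315,165$ reflections. The theorem gives quotients of dimensions
$43^3$, $211^3$ and $67^5$. The group of type $R$ is the double cover
of the Hall--Janko group. It is perfect, so it has no sign character
with which to define the usual shift functor.

\smallskip
\rem
The quotient can be proper already in rank two. Let $W$ be the binary
icosahedral group acting in $V=S^3\C^2$. Its reflections are the $20$
elements of order three, so $(1+g)^2=441$.

There are no invariants of odd degree. By Molien's formula, the spaces
of invariants of degrees $2,4,6,8,10$ have dimensions $0,2,1,5,5$.
So up to degree $11$ the ideal of the zero fiber is generated by forms
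of degrees $4,4,6,8,8,10,10,10$. By semicontinuity, the quotient by the
first three is at least as large in each degree as the quotient by a
regular sequence of degrees $4,4,6$. In degrees $0,\ldots,11$, the
latter has the dimensions
$$
1,\ 4,\ 10,\ 20,\ 33,\ 48,\ 63,\ 76,\ 86,\ 92,\ 95,\ 96,
$$
with the sum $624$. In these degrees, the multiples of the other five
forms span a space of dimension at most $2\cdot35+3\cdot5=85$. Hence
the dimension of the zero fiber ring is at least $539$.
\qed

\end{document}
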